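# Stochastic Resonance in a Dipole at Any Frequency, and a Quartic Law for Its Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the signal-to-noise ratio of a Brownian dipole in the field $k(1+\alpha\sin\omega_0t)$ has its absolute maximum at a non-zero noise level for every frequency if $\alpha\ge26$. The same holds at all high frequencies if $\alpha\ge2$, and at all low frequencies if $0.95\le\alpha<1$. At any fixed frequency the maximum grows as $\alpha^4/\ln^2\alpha$, with a constant that we determine, while the zero-noise value stays bounded. This growth comes from a cancellation between the fluctuations of the two reversals that the dipole performs in each period.

PACS numbers: 05.40.-a, 05.10.Gg

Stochastic resonance (SR) is the improvement of the signal-to-noise ratio (SNR) of a periodically driven system by a finite amount of noise [1]. It was first understood through barrier crossing. That is also the setting of the work on strong driving [2] and of the rigorous results, which concern sample paths and transition probabilities [3] or, by computer-assisted proof, the response at given parameter values [4]. The phenomenon occurs in single wells too [5,6].

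Vilar, Pérez-Madrid and Rubí [7] found SR in the relaxation of a dipole, using simulations and approximate correlation functions. They reported a gain of 15 dB in one example, and the loss of the maximum when the frequency is raised at fixed amplitude. To our knowledge the effect has not been proved, and no law is known for its height or position. In this paper we prove it for the full nonlinear dynamics, show that it survives at arbitrarily high frequency, and obtain the asymptotics of the optimum over all noise levels.

In the model of Ref. [7], the component $x=\cos\theta$ of the dipole along the field is a diffusion with generator

$$\mathcal L=h(t)(1-x^2)\partial_x+\frac D2\,\partial_x(1-x^2)\partial_x,\qquad h=k-a\sin\omega_0t,\quad a=k\alpha>0, \tag{1}$$

where we have shifted the time origin by half a period. The potential minimum is fixed for $\alpha<1$ and switches between the poles for $\alpha>1$. Since the diffusion is uniformly elliptic on the sphere, it relaxes exponentially to a unique smooth, positive, periodic density $p(t,x)$.

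Brackets denote ensemble averages and a bar denotes the average over a period. We write $m=\langle x\rangle$ and $q=\langle1-x^2\rangle$, so that $\dot m=hq-Dm$. Up to a constant factor, the ratio of the spectral peak to its background is

$$\mathrm{SNR}=\frac{|m_1|^2}{N},\qquad m_1=\overline{m\,e^{i\omega_0t}},\qquad N=\int_{-\infty}^{\infty}dt'\,e^{i\omega_0t'}\,\overline{\mathrm{Cov}(x_{t+t'},x_t)}. \tag{2}$$

We say that SR occurs if the SNR attains its absolute maximum at some $0<D<\infty$, and this maximum exceeds $\mathrm{SNR}_0=\lim_{D\to0}\mathrm{SNR}$. Our results are the following.

**(A)** The limit $\mathrm{SNR}_0$ exists and never exceeds $k$. SR occurs

- (i) at every frequency, if $\alpha\ge26$;
- (ii) at all sufficiently high frequencies, for each $\alpha\ge2$;
- (iii) at all sufficiently low frequencies, for each $0.95\le\alpha<1$, with a gain $\max_D\mathrm{SNR}/\mathrm{SNR}_0>0.02\,(1-\alpha^2)^{-3/2}$.

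**(B)** For any fixed $k$ and $\omega_0$, as $\alpha\to\infty$,

$$\max_{D>0}\mathrm{SNR}=\frac{8k^4\alpha^4}{\pi\omega_0^3\,\Sigma\,\ln^2\alpha}\left[1+O\!\left(\frac{\ln\ln\alpha}{\ln\alpha}\right)\right],\qquad \Sigma=\sum_{j\ge1}\frac{\coth(2\pi jk/\omega_0)}{j^2}. \tag{3}$$

Every optimal noise level satisfies

$$D_*\asymp e^{-2k\alpha/\omega_0}\sqrt{\ln\alpha/\alpha}, \tag{4}$$

where $\asymp$ means equality up to factors bounded above and below.

We begin with an exact expression for the background. Let $v(t,x)$ be a periodic solution of $(\partial_t+\mathcal L)v=-e^{i\omega_0t}(x-m)$. By Itô's formula, $\int e^{i\omega_0t}(x_t-m)\,dt$ is a martingale plus a bounded term, whence

$$N=D\,\overline{\langle(1-x^2)|\partial_xv|^2\rangle}>0. \tag{5}$$

For a smooth real periodic function $\eta(t)$, the Fokker–Planck equation gives

$$(\partial_t-\mathcal L^\dagger)(\eta\,\partial_tp)=-\partial_x[(1-x^2)p\,\phi],\qquad \phi=\frac{d(\eta h)}{dt}-\frac D2\,\dot\eta\,\partial_x\ln p .$$

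Multiplying by $v$ and integrating, we find $\overline{\eta\dot me^{i\omega_0t}}=\overline{\langle(1-x^2)\phi\,\partial_xv\rangle}$. The periodicity of $\int p\ln p\,dx$ gives $D\,\overline{\langle(1-x^2)(\partial_x\ln p)^2\rangle}=4\overline{hm}$. The Schwarz inequality then yields

$$\left|\overline{\eta\,\dot m\,e^{i\omega_0t}}\right|^2\le N\left\{\frac2D\,\overline{q\,[d(\eta h)/dt]^2}+2\max_t\dot\eta^2\;\overline{hm}\right\}. \tag{6}$$

This is a fluctuation–response inequality [8] for a perturbation that reparametrizes time, an idea taken from Ref. [9]. With $\eta=1$ it gives $\mathrm{SNR}\le a^2/D$. The SNR is continuous in $D$, so SR occurs as soon as one of its values exceeds $\mathrm{SNR}_0$.

To describe weak noise we use the stereographic coordinate $w=\tan(\theta/2)e^{i\varphi}$, for which

$$dw=-hw\,dt+\frac{\sqrt D}{2}(1+|w|^2)\,dB,\qquad 1-x=\frac{2|w|^2}{1+|w|^2}. \tag{7}$$

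Here $B=B_1+iB_2$, with independent standard Wiener processes $B_1,B_2$. Let $\tilde w$ be the Gaussian process, periodic in law, obtained by omitting $|w|^2$ from the noise term. This is the parabolic approximation of Refs. [6,7]. We prove after Eq. (23) that $\mathrm{SNR}_0$ is the SNR of $y=|\tilde w|^2/D$.

The process $y$ has drift $\frac12-2hy$ and squared noise amplitude $y$. Its mean is $s(t)$ and its function $v$ is $A(t)y$ plus a function of time, where $s$ and $A$ are the periodic solutions of

$$\dot s=\tfrac12-2hs,\qquad \dot A=2hA-e^{i\omega_0t}. \tag{8}$$

Averaging $d(As)/dt$ and $\dot s/s$ gives $\overline{se^{i\omega_0t}}=\overline A/2$ and $\overline{1/s}=4k$. By the Schwarz inequality,

$$\mathrm{SNR}_0=\frac{|\overline A|^2}{4\,\overline{s|A|^2}}\le k. \tag{9}$$

For $\omega_0\to\infty$ we have $s\to1/(4k)$ and $\omega_0A=ie^{i\omega_0t}-\alpha/2+O(1/\omega_0)$. For $\omega_0\to0$ and $\alpha<1$ we have $s\to1/(4h)$ and $Ae^{-i\omega_0t}\to1/(2h)$. With $\nu=\sqrt{1-\alpha^2}$, it follows that

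$$\lim_{\omega_0\to\infty}\mathrm{SNR}_0=\frac{k\alpha^2}{4+\alpha^2},\qquad \lim_{\omega_0\to0}\mathrm{SNR}_0=\frac{2k\nu^3(1-\nu)}{(1+\nu)(3-\nu^2)}. \tag{10}$$

The second expression peaks at $\alpha\approx0.66$, close to the optimal amplitude $0.7$ observed in Ref. [7].

We next bound the SNR from below, uniformly in the frequency. Define $\Gamma$ by

$$(D-i\omega_0)(1-x^2)\partial_xv=e^{i\omega_0t}(1-x^2)+\Gamma .$$

Then $\Gamma$ vanishes at $x=\pm1$. Differentiating the equation for $v$ gives

$$\partial_t\Gamma+(1-x^2)\left(h\,\partial_x\Gamma+\tfrac D2\,\partial_x^2\Gamma\right)=(1-x^2)\,\partial_xf, \tag{11}$$

with $f=he^{i\omega_0t}(x^2-\frac13)$.

Multiply Eq. (11) by $\Gamma^*/(1-x^2)$, integrate over $x$ and over a period, and take the real part. The term containing the field is a total derivative and drops out. Let $\|\cdot\|$ be the norm of $L^2(-1,1)$. Using also $|\Gamma|^2\le\frac12(1-x^2)\|\partial_x\Gamma\|^2$, we obtain, for any source $f$,

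$$\overline{\|\partial_x\Gamma\|^2}\le\frac4{D^2}\overline{\|f\|^2},\qquad \overline{\left\langle\frac{|\Gamma|^2}{1-x^2}\right\rangle}\le\frac2{D^2}\overline{\|f\|^2}. \tag{12}$$

In our case $\|f\|^2=8h^2/45$.

The function $\Phi=\int_{-1}^x(p-\frac12)\,dx'$ obeys an equation of the same type,

$$\partial_t\Phi=(1-x^2)\left(\tfrac D2\partial_x^2\Phi-h\,\partial_x\Phi-\tfrac h2\right).$$

The same manipulation gives $D\,\overline{\|p-\frac12\|^2}=\overline{hm}$. By the Legendre expansion, $\|p-\frac12\|^2\ge\frac32m^2+\frac52\langle P_2\rangle^2$. Since $hm/D-\frac32m^2\le h^2/(6D^2)$, we get $\overline{\langle P_2\rangle^2}\le\overline{h^2}/(15D^2)$.

Now choose $D^2=2\overline{h^2}=k^2(2+\alpha^2)$, so that $\overline{\langle P_2\rangle^2}\le1/30$. We have $q=\frac23(1-\langle P_2\rangle)$ and $(D-i\omega_0)m_1=\overline{hqe^{i\omega_0t}}$. The imaginary part of the last identity, together with Eqs. (5) and (12), gives

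$$|D-i\omega_0|\,|m_1|\ge\frac k3\left[\alpha-\sqrt{\frac{4+3\alpha^2}{60}}\right],$$

$$|D-i\omega_0|^2N\le D\left[\sqrt{\tfrac23\left(1+30^{-1/2}\right)}+\sqrt{\tfrac8{45}}\right]^2<1.72\,D .$$

The frequency cancels in the ratio. For $\alpha\ge0.95$ we therefore have

$$\max_D\mathrm{SNR}\ge k\rho(\alpha),\qquad \rho(\alpha)=\frac{\left[\alpha-\sqrt{(4+3\alpha^2)/60}\right]^2}{15.5\sqrt{2+\alpha^2}}. \tag{13}$$

The function $\rho$ is increasing and $\rho(26)>1$, which with Eq. (9) proves (i). Also $\rho(0.95)>0.014$, while the second limit in Eq. (10) is smaller than both $0.011k$ and $2k\nu^3/3$ for $0.95\le\alpha<1$. This proves (iii).

For (ii), fix $D$ and let $\omega_0\to\infty$. The time average of Eq. (11) is $k\Gamma_0'+\frac D2\Gamma_0''=-iax$. With $\mu=2k/D$, the solution vanishing at both ends is

$$\Gamma_0=\frac{i\alpha}2\left[(1-x)\left(1+x-\frac2\mu\right)+\frac2\mu\,\frac{e^{-\mu x}-e^{-\mu}}{\sinh\mu}\right]. \tag{14}$$

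Inserting $\Gamma_0$ in Eq. (11) leaves a smooth residual with zero time average. Subtracting its periodic time primitive from $\Gamma_0$ reduces the residual to $(1-x^2)O(1/\omega_0)$. Hence Eq. (12) shows that $\Gamma\to\Gamma_0$ in both norms appearing there. The same argument for $\Phi$ shows that $p\to p_0\propto e^{\mu x}$ in mean square. Thus

$$\mathrm{SNR}\to\mathrm{SNR}_\infty=\frac{a^2q_0^2}{4D\left[q_0+\langle|\Gamma_0|^2/(1-x^2)\rangle_0\right]},$$

where the subscript $0$ denotes averages with $p_0$.

For large $\mu$, $q_0=2/\mu-2/\mu^2$ up to exponentially small terms, and

$$\left\langle\frac{|\Gamma_0|^2}{1-x^2}\right\rangle_0=\frac{\alpha^2}4\left[q_0-\frac4{\mu^2}+\frac2{\mu^3}+O(\mu^{-4})\right].$$

Therefore

$$\frac k{\mathrm{SNR}_\infty}=1+\frac4{\alpha^2}-\left(1-\frac4{\alpha^2}\right)\frac1\mu-\left(2-\frac4{\alpha^2}\right)\frac1{\mu^2}+O(\mu^{-3}). \tag{15}$$

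If $\alpha\ge2$, a sufficiently small fixed $D$ gives a value of $\mathrm{SNR}_\infty$ above the first limit in Eq. (10). This proves (ii). For these amplitudes, the loss of the maximum described in Ref. [7] does not take place as $\omega_0\to\infty$.

We now turn to (B), and first describe its mechanism. The field translates the variable $z=\operatorname{artanh}x$ rigidly, and weak noise matters only very near a pole. A dipole that is pushed close to $\theta=0$ in each period reverses after a random delay. If it then stays slightly too far from $\theta=\pi$ to feel the noise there, it keeps the memory of that delay, and a late reversal is followed by an early return. The two events are almost half a period apart, so their fluctuations nearly cancel at $\omega_0$. Delay with memory [10], the logarithmic statistics of such delays [11], and spectral shaping by correlated events [12] are known in other settings.

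For the proof we take $\omega_0=1$ as the unit of frequency and assume $a$ large. The letters $C,c$ denote positive constants depending only on $k$. Put $H=kt+a\cos t$ and $S=Ds$, and measure the noise by

$$\sigma^2=\frac D2\int_{-\infty}^{\pi/3}e^{2H}dt=\frac{De^{2a}\sqrt{\pi/a}}{2(1-e^{-4\pi k})}\,[1+O(1/a)],\qquad \ell=-\ln\sigma . \tag{16}$$

Then $S\asymp\sigma^2e^{-2H}$ on $[0,2\pi]$. We shall exclude the ranges $\ell\le\frac15\ln a$ and $\ell\ge\ln^2a$, and compute the SNR between them.

The main tool is a comparison with exponential laws. For any initial state at time $t_0$,

$$\Pr(|w_t|^{\pm2}\le r)\le1-e^{-\lambda_\pm(t)r}, \tag{17}$$

where

$$\dot\lambda_\pm=\pm2h\lambda_\pm+\tfrac D2(1+2\lambda_\pm-\lambda_\pm^2),\qquad\lambda_\pm(t_0)=\infty. \tag{18}$$

Indeed, $F=\Pr(|w_t|^2\le r)$ obeys $\partial_tF=2hr\,\partial_rF+\frac D2r\,\partial_r[(1+r)^2\partial_rF]$. The function $1-e^{-\lambda r}$ is a supersolution provided that

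$$\dot\lambda\ge2h\lambda+\tfrac D2\left[2\lambda(1+r)-\lambda^2(1+r)^2\right].$$

The bracket never exceeds $1+2\lambda-\lambda^2$. The two functions agree at both poles. Immediately after $t_0$ the density is smooth and positive, so $F\le1-e^{-\lambda r}$ for some finite $\lambda$. The maximum principle gives Eq. (17) for the upper sign, and the symmetry $w\to1/w$, $h\to-h$ gives the other.

Let $D\le1$ and $t_0=-2\pi$, and let $T_j$ be the window $|t-j\pi|\le a^{-1/2}$. On a window twice as wide, $|h|\le C\sqrt a$, so that $\dot\lambda_\pm\le-D\lambda_\pm^2/4$ whenever $\lambda_\pm\ge C\sqrt a/D$. This gives the first bound below. For the others we drop $-\lambda_\pm^2$ and integrate the linear equation, from $t=0$ and $t=-\pi$ respectively:

$$\begin{aligned}
\lambda_\pm&\le C\sqrt a/D &&\text{on }T_j,\ j\ge-1,\\
\lambda_+&\le Ce^{2H}(\sigma^2+\sigma^{-2}) &&\text{on }[0,2\pi],\\
\lambda_-&\le Ce^{2\pi nD}Da^{-1/2}(1+\sigma^{-4}e^{-4\pi kn}) &&\text{on }T_{2n},\ n\ge0 .
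\end{aligned} \tag{19}$$

Consider first $\ell\le\frac15\ln a$. If $D\ge a^{-3/2}$, then $\mathrm{SNR}\le a^2/D\le a^{7/2}$. Otherwise, Eq. (19) bounds $\lambda_-$ on $T_0$, and $\lambda_+$ on $T_1$, by $\Lambda=CDa^{3/10}$, and $\ln(1+1/\Lambda)\le Ca$. By Eq. (17), $1-m$ on $T_0$ and $1+m$ on $T_1$ are at most

$$2\int_0^\infty\frac{\Lambda e^{-\Lambda r}}{1+r}\,dr\le2\Lambda\ln(1+1/\Lambda)\le CDa^{13/10}\le Ca^{-1/5}.$$

In particular, $q\le CDa^{13/10}$ on both windows.

Choose a smooth periodic function $0\le\psi\le1$ with $|\dot\psi|\le C\sqrt a$. We take it equal to $1$ between $T_0$ and $T_1$, and equal to $0$ in the rest of the period outside $[\frac12a^{-1/2},\pi-\frac12a^{-1/2}]$. Put $\eta=\psi/h$ in Eq. (6). On the support of $\psi$ we have $h\le-c\sqrt a$, so $|\dot\eta|\le C$. The braces in Eq. (6) are then at most $Ca^{9/5}$.

On the same support, $|h|/a\le\sin t\le2|h|/a$. Using $\dot m=hq-Dm$ twice, we find

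$$\int_0^{2\pi}\eta\,\dot m\sin t\,dt\ge\frac1a\left[\int\psi|h|q\,dt-CD\right]\ge\frac{m(a^{-1/2})-m(\pi-a^{-1/2})-CD}{a}\ge\frac1a .$$

Hence $N\ge ca^{-19/5}$. Throughout this range, $\mathrm{SNR}\le Ca^{19/5}$.

From now on $\ell\ge\frac15\ln a$. For $n_0=\lceil\ell/\pi k\rceil$, Eq. (19) gives $\lambda_+\lambda_-\le C$ at $t=2\pi n_0$. By Eq. (17), each of the events $|w|^2>\lambda_-$ and $|w|^2<\lambda_-$ then has probability at least $c$, whatever the initial state. Two independent copies of $x$ therefore cross within $n_0+1$ periods with probability at least $c$. Joining them when they meet shows that the initial state is forgotten, in total variation, as $Ce^{-cn/\ell}$ after $n$ periods.

Set $M=\lceil\ell^3\rceil$, and call *negligible* any quantity $O(e^{-c\ell^2})$. Such a quantity is smaller than every power of $\sigma$ or $1/a$. With $Y_n=\int_{2\pi n}^{2\pi(n+1)}(1-x)e^{it}dt$, we have, up to negligible terms,

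$$2\pi m_1=-\langle Y_0\rangle,\qquad 2\pi N=\sum_{|n|\le M}\mathrm{Cov}(Y_0,Y_n), \tag{20}$$

where the covariance includes a complex conjugation. We may also start the process from $w=\tilde w$ at $t=-4\pi M$, with negligible effect on Eq. (20).

Introduce $u=w/\sqrt S$, $\tilde u=\tilde w/\sqrt S$ and the clock $\tau=2H+\ln S$. The clock has rate $\dot\tau=D/(2S)$ and advances by $4\pi k$ per period. Then

$$du=-\tfrac12\dot\tau u\,dt+\sqrt{\dot\tau/2}\,(1+S|u|^2)\,dB, \tag{21}$$

and $\tilde u$ is a stationary Ornstein–Uhlenbeck process in the time $\tau$. The variable $E=|\tilde u|^2$ is exponential with unit mean. Its Laguerre polynomials $L_j(E)$ have correlations $\delta_{jj'}e^{-j|\tau-\tau'|}$.

Over a period, $\int\dot\tau S^2dt=\frac D2\int S\,dt\le C\sigma^4$. Until $|u|$ reaches $\ell$, the martingale $e^{\tau/2}(u-\tilde u)$ therefore has quadratic variation at most $C\ell^4\sigma^4e^\tau$. Apply the exponential martingale inequality in each period, together with the Gaussian tail bound for $\tilde u$. Except with negligible probability, we obtain

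$$|\tilde u|\le\ell/2,\qquad|u-\tilde u|\le\ell^3\sigma^2\qquad\text{for }-4\pi M\le t\le2\pi(M+1). \tag{22}$$

Let tildes denote the quantities computed with $1-\tilde x=2SE/(1+SE)$. Put $J=\int_0^{2\pi}\min(1,S)\,dt$, which is at least $c\sigma^2$. Where $S\le1$, Eq. (22) gives $|x-\tilde x|\le4S\ell^4\sigma^2$. Elsewhere, $|x-\tilde x|\le\big|\ln|u/\tilde u|\big|\le2\ell^3\sigma$ unless $|\tilde u|<\sigma$, an event of probability at most $\sigma^2$.

In root mean square, then, $Y_n-\tilde Y_n=O(\ell^4\sigma J)$ and $\tilde Y_n=O(J)$. The covariances of the $\tilde Y_n$ are bounded by $CJ^2e^{-c|n|}$. Equation (20) now gives

$$|m_1-\tilde m_1|\le C\ell^4\sigma J,\qquad|N-\tilde N|\le C\ell^7\sigma J^2. \tag{23}$$

In deriving Eqs. (19) and (20)–(23), large $a$ served only to make the constants independent of $a$. For any fixed $a$ the same steps hold as $D\to0$, with constants depending on $a$. In that limit $J\asymp D$, and $\tilde Y_n/D\to2\int ye^{it}dt$ in mean square, the integral being over the $n$th period. Equation (23) therefore justifies Eq. (9) and completes the proof of (A).

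Next let $\ell\ge\ell_1=\ln^2a$. The sum of the $\tilde Y_n$ has long-time variance $2\pi\tilde N$ per period, and $\int(E-1)\,d\tau$ has long-time variance $8\pi k$ per period. Their covariance per period is $2\int_0^{2\pi}\gamma e^{it}dt$, where

$$\gamma(t)=\mathrm{Cov}(1-\tilde x,E)=\left\langle\frac{2SE}{(1+SE)^2}\right\rangle .$$

The Schwarz inequality gives

$$\tilde N\ge\left|\overline{\gamma e^{it}}\right|^2/k. \tag{24}$$

Here $0\le\gamma\le2S$, with $\gamma\asymp S$ wherever $S\le C$, and $S\asymp e^{-2(\ell+a\cos t)}$. If $\ell\ge a$, then $\int\gamma\,dt\asymp J$. If $\ell<a$, then $S\asymp1$ during a time at least $1/a$. In both cases $\int\gamma\,dt\ge cJ/a$.

The times with $\cos t\ge-\ell_1/(2a)$ contribute at most $Ce^{-2\ell+\ell_1}$ to this integral. The times with $\cos t\le-\ell_1/a$ show that $J\ge ce^{-2\ell+2\ell_1}$. Consequently

$$-\int_0^{2\pi}\gamma\cos t\,dt\ge\frac{c\,\ell_1J}{a^2}-Ce^{-\ell_1}J .$$

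Equations (23) and (24) give $N\ge c\ell_1^2J^2/a^4$. Since $|m_1|\le CJ$, we conclude that $\mathrm{SNR}\le Ca^4/\ln^4a$ throughout this range.

It remains to treat $\frac15\ln a\le\ell\le\ln^2a$. We write $O_*$ for a bound that holds up to a power of $\ln a$, in root mean square for random quantities. We work in the period $[0,2\pi]$, the others being identical. Put $W=we^H$ and $Z=-\ln|W|$, so that $x=\tanh(Z+H)$ and

$$dZ=-\frac{\sqrt D}2\left(e^H|W|^{-2}+e^{-H}\right)\mathrm{Re}(W^*dB). \tag{25}$$

Equation (22) gives $|W|\le C\ell\sigma$. Equations (17) and (19) give $|W_{\pi/3}|\ge\sigma a^{-10}$ except with probability $O(a^{-20})$. The exceptional events contribute only $O_*(a^{-5})$ to what follows.

Divide $[\pi/3,5\pi/3]$ into

$$I_1=[\pi/3,2\pi/3],\qquad I=[2\pi/3,4\pi/3],\qquad I_2=[4\pi/3,5\pi/3],$$

and stop the process if $Z$ moves by $1$ from $Z_{\pi/3}$. The first term of Eq. (25) has quadratic variation $O(e^{-a/2})$ on all three intervals. So does the second term on $I_1$ and $I_2$, while on $I$ its quadratic variation is at most $C\ell^2\sigma^4$. Except with negligible probability, the stopping therefore does not occur, and $Z$ is constant on $I_1$ and on $I_2$ up to $O(e^{-a/5})$.

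Let $\xi_n=\tilde u(2\pi n+\pi/3)$ and $\zeta_n=-\ln|\xi_n|$. Treating the event $|\xi_0|<\sigma$ separately, as before, we obtain $Z=\ell+\zeta_0+O_*(\sigma)$ on $I_1$. On $I$ we have $W=\sigma\xi_0+O_*(\sigma^3)$. The change of $Z$ across $I$ is thus $\kappa_0+O_*(\sigma^4)$, where

$$\kappa_0=-\sigma\sigma'\,\mathrm{Re}(\xi_0^*g_0),\qquad g_0=\frac{\sqrt D}{2\sigma'}\int_Ie^{-H}dB,\qquad\sigma'^2=\frac D2\int_Ie^{-2H}dt .$$

The variable $g_0$ is a unit complex Gaussian independent of the past. Laplace's method gives $\sigma'^2=\beta\sigma^2[1+O(1/a)]$, with $\beta=e^{-2\pi k}(1-e^{-4\pi k})$.

Up to exponentially small terms, $x=-1$ on $I$ and $x=1$ outside $[\pi/3,5\pi/3]$. The interval $I_j$ contributes to $Y_0$ the amount

$$Q_j(Z)=\int_{I_j}[1-\tanh(Z+H)]e^{it}dt .$$

In the derivative $Q_j'=-\int_{I_j}\mathrm{sech}^2(Z+H)e^{it}dt$ we change to the variable $z=Z+H$. Only $|z|,|Z|\le\ln^3a$ matters. There, with $t_1=\pi/2$ and $t_2=3\pi/2$,

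$$t=t_j+(-1)^j\frac{z-Z-kt_j}a+O_*(a^{-2}),\qquad|h|=a+(-1)^jk+O_*(a^{-1}).$$

It follows that

$$Q_j'(Z)=(-1)^j\frac{2i}a+\frac{2(Z+kt_j-ik)}{a^2}+O_*(a^{-3}). \tag{26}$$

The terms of order $1/a$ cancel in $Q_1'+Q_2'$. This is the cancellation described above. Integrating, we arrive at

$$Y_n=Y^{(0)}+\frac{2i}a\kappa_n+\frac2{a^2}\left[(\ell+\zeta_n)^2+2(\pi-i)k(\ell+\zeta_n)\right]+O_*\!\left(a^{-1/5}\left[\frac{\sigma^2}a+\frac1{a^2}\right]\right), \tag{27}$$

where $Y^{(0)}=-4+O(1/a)$ is not random. In particular, $|m_1|=2/\pi+O_*(1/a)$.

The $\kappa_n$ are martingale differences of variance $\sigma^2\sigma'^2/2$. Their covariances with the square bracket in Eq. (27) are exponentially small in $a$, because the Gaussian variables satisfy $\langle g_n\xi_{n'}^*\rangle=O(e^{-a})$.

The expansion $\ln E=\mathrm{const}-\sum_{j\ge1}L_j(E)/j$ gives

$$\mathrm{Cov}(\zeta_0,\zeta_n)=\frac14\sum_{j\ge1}\frac{e^{-4\pi kj|n|}}{j^2},\qquad\sum_n\mathrm{Cov}(\zeta_0,\zeta_n)=\frac\Sigma4 .$$

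The random part of the square bracket is $2\ell\zeta_n$ plus a square-integrable function of $|\xi_n|$ that does not depend on $\ell$. The covariances of the bracket therefore sum to $\Sigma\ell^2[1+O(1/\ell)]$.

Since $M$ is bounded by a power of $\ln a$, the remainder in Eq. (27) changes Eq. (20) by a relative amount $O_*(a^{-1/5})$. Hence $2\pi N=(4\Sigma\ell^2/a^4+2\beta\sigma^4/a^2)[1+O(1/\ell)]$. Uniformly in this range, the resonance curve is

$$\mathrm{SNR}=\frac{2a^4/\pi}{\Sigma\ell^2+\frac12\beta a^2e^{-4\ell}}\left[1+O\!\left(\frac1{\ln a}\right)\right]. \tag{28}$$

The denominator is smallest at the root of $\beta a^2e^{-4\ell_*}=\Sigma\ell_*$, which is

$$\ell_*=\tfrac12\ln a-\tfrac14\ln\ln a+O(1).$$

Its value there is $\frac14\Sigma\ln^2a\,[1+O(\ln\ln a/\ln a)]$. The resulting SNR exceeds the bounds $Ca^{19/5}$ and $Ca^4/\ln^4a$ of the two other ranges, so the absolute maximum lies in this one. Restoring $\omega_0$ gives Eq. (3).

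At $\ell=\ell_*+\delta$ the denominator increases by $\Sigma\delta^2+\frac12\Sigma\ell_*(e^{-4\delta}-1+4\delta)$. At a true maximizer, Eq. (28) allows an increase of only $O(\ln a)$, so $\delta=O(1)$. Equation (16) then gives Eq. (4), and (B) is proved.

In summary, we have established SR in the dipole both when the potential minimum is fixed and when it switches, with an unbounded gain in each case. High frequency does not suppress it for $\alpha\ge2$, and no frequency does for $\alpha\ge26$. These thresholds, like the value $0.95$, are sufficient conditions; the exact boundary of the resonant region remains open. At large amplitude the optimal SNR grows as $\alpha^4/\ln^2\alpha$, almost the square of the linear-response growth $\alpha^2$, and it is reached at an exponentially small noise level. At that level the noise is strong enough to reverse the dipole in each period, yet too weak to erase the memory that links a reversal to the following return.

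---

[1] R. Benzi, A. Sutera, and A. Vulpiani, J. Phys. A **14**, L453 (1981); L. Gammaitoni, P. Hänggi, P. Jung, and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[2] J. Casado-Pascual, J. Gómez-Ordóñez, M. Morillo, and P. Hänggi, Phys. Rev. Lett. **91**, 210601 (2003); A. L. Pankratov, arXiv:cond-mat/0103448.

[3] N. Berglund and B. Gentz, Ann. Appl. Probab. **12**, 1419 (2002); S. Herrmann and P. Imkeller, arXiv:math/0503455.

[4] M. Breden and H. Chu, arXiv:2501.13672.

[5] N. G. Stocks, N. D. Stein, and P. V. E. McClintock, J. Phys. A **26**, L385 (1993); N. V. Agudov, A. V. Krichigin, D. Valenti, and B. Spagnolo, Phys. Rev. E **81**, 051123 (2010).

[6] J. M. G. Vilar and J. M. Rubí, Phys. Rev. Lett. **77**, 2863 (1996).

[7] J. M. G. Vilar, A. Pérez-Madrid, and J. M. Rubí, Phys. Rev. E **54**, 6929 (1996).

[8] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020); A. Dechant, Phys. Rev. Lett. **136**, 207101 (2026).

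[9] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).

[10] P. Mandel and T. Erneux, Phys. Rev. Lett. **53**, 1818 (1984).

[11] F. Haake, J. W. Haus, and R. Glauber, Phys. Rev. A **23**, 3255 (1981); N. Berglund, arXiv:1403.7393.

[12] M. J. Chacron, B. Lindner, and A. Longtin, Phys. Rev. Lett. **92**, 080601 (2004).
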